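# Mixed-integer programs with bounded subdeterminants: a disproof of the Paat–Weismantel–Weltge conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paat, Weismantel and Weltge conjectured that the distance between optimal solutions of a mixed-integer program with integral data and of its linear relaxation is bounded by a function of the largest subdeterminant $\Delta$ alone. We disprove this, already for $\Delta=2$ and one continuous variable. With $d$ integer variables, the worst-case distance is $\Theta(d\Delta)$ for all $\Delta\ge2$. For $\Delta=2$, measured from an optimal vertex, it is exactly $\max\{1,d/2\}$. We also show that mixed-integer programming is NP-hard for $\Delta=2$, although pure integer programming is then solvable in strongly polynomial time. The method is the residue-class decomposition that Averkov and Schymura used to count the columns of $\Delta$-modular matrices.

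## 1. Introduction

Let $A\in\mathbb Z^{m\times n}$, $b\in\mathbb Z^m$, $c\in\mathbb R^n$ and $P=\{x\in\mathbb R^n:Ax\le b\}$. For $J\subseteq[n]$, consider

$$\mathrm{MIP}(J):\qquad \max\{c^\top x:\ x\in P,\ x_j\in\mathbb Z\text{ for all }j\in J\}.$$

Thus $\mathrm{MIP}(\emptyset)$ is the linear relaxation, or LP, and $\mathrm{MIP}([n])$ is the pure integer program. Let $\Delta(A)$ be the largest absolute determinant of a square submatrix of $A$, of any size. We abbreviate "totally unimodular" to TU.

### Previous results

Cook, Gerards, Schrijver and Tardos [5] proved that if $\mathrm{MIP}(J)$ has an optimal solution, then it has one within $\ell_\infty$-distance $n\Delta(A)$ of any optimal LP solution. Paat, Weismantel and Weltge [11] replaced $n$ by the number of integer variables. More generally, they proved the bound $|I\cup J|\,\Delta(A)$ for the distance from an optimal solution of $\mathrm{MIP}(I)$ to a nearest optimal solution of $\mathrm{MIP}(J)$. They conjectured that the number of variables plays no role.

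**Conjecture [11].** There is a function $f$ with the following property. If $\mathrm{MIP}(J)$ has an optimal solution, then every optimal solution of $\mathrm{MIP}(I)$ is within $\ell_\infty$-distance $f(\Delta(A))$ of an optimal solution of $\mathrm{MIP}(J)$.

Integrality of $b$ is essential, since for fractional $b$ the factor $n$ is necessary even for TU matrices [12, §17.2]. For integral $b$, the earlier lower bounds known to us are linear in $\Delta$ and do not grow with the dimension [10, 11].

For pure integer programs, Celaya, Kuhlmann, Paat and Weismantel [3] improved the factor $n$ to $(4n+2)/9$. In the pure case with $\Delta=2$, the distance is bounded by a constant [3, 11, 13]. Kuhlmann and Xu [10] recently proved the sharp bound $\Delta-1$ for pure programs in standard form with two equations.

Pure integer programs with $\Delta=2$ are solvable in strongly polynomial time, by Artmann, Weismantel and Zenklusen [1]. Polynomial solvability for every fixed $\Delta$ is a well-known open problem; see [7]. Conforti, Di Summa, Eisenbrand and Wolsey [4] proved that mixed-integer feasibility is NP-complete for TU matrices with half-integral right-hand sides. That does not give hardness for bounded $\Delta$ and integral $b$, because clearing denominators in many rows can create exponentially large subdeterminants.

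### New results

For $d\ge1$, let $\rho(d,\Delta)$ be the supremum of the $\ell_\infty$-distance from an optimal LP vertex to the set of optimal solutions of $\mathrm{MIP}(J)$. The supremum is over all instances, of any size, that have both and satisfy $|J|=d$ and $\Delta(A)\le\Delta$. Total unimodularity gives $\rho(d,1)=0$.

**Theorem 1.** For all integers $d,k\ge1$ there is an instance with $n=d+2$, $|J|=d$ and $\Delta(A)=2k$ such that:

- $P$ is a full-dimensional polytope that contains integer points;
- the LP and $\mathrm{MIP}(J)$ have unique optimal solutions, at $\ell_\infty$-distance $kd/2$.

The second property persists when $J$ is enlarged so that only one variable is continuous. Hence the conjecture is false already for $\Delta=2$. Together with the upper bound of [11], we obtain

$$\frac d2\left\lfloor\frac\Delta2\right\rfloor\ \le\ \rho(d,\Delta)\ \le\ d\Delta\qquad(\Delta\ge2).$$

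For $\Delta=2$ we improve the upper bound $2d$ to the exact value.

**Theorem 2.** $\rho(d,2)=\max\{1,d/2\}$ for every $d\ge1$.

For $\Delta=1$, mixed-integer programming reduces to linear programming. The next theorem shows that it is NP-hard for every larger bound on $\Delta$.

**Theorem 3.**

1. Mixed-integer feasibility with $\Delta(A)\le2$ and integral $b$ is NP-complete. This holds even for unit-capacity network flow systems with one additional equation $2f_e=1$.
2. If $\Delta(A)\le2$ and there are $q$ continuous variables, then $\mathrm{MIP}(J)$ can be solved in time $2^q$ times a polynomial in the input size. Under the Exponential Time Hypothesis (ETH), $2^q$ cannot be replaced by $2^{o(q)}$.

Our examples need a continuous variable. The special case of the conjecture that compares the LP with the *pure* integer program remains open.

### Method

Averkov and Schymura [2, §2] choose a basis of maximum determinant and split the columns of a matrix into residue classes modulo the lattice of that basis. The zero class is a unimodular system. The other classes are *shifted* systems whose minors are at most one.

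In Section 4 we apply this decomposition to the constraint rows at a fractional LP optimum. For $\Delta=2$ it gives a dichotomy. Either an integral optimum lies one step away, or the LP optimum and a mixed-integer optimum lie in a common affine subspace on which the system is TU with half-integral right-hand side. Our examples realize the second alternative: one continuous variable, held at $1/2$, shifts arbitrarily many constraints while costing only a factor of two in the determinants.

## 2. Two standard lemmas

Write $\hat A=\binom{A}{I_n}$. If $\Delta(A)\le2$, then every minor of $\hat A$ has absolute value at most $2$.

**Lemma 4.** Suppose $\Delta(A)\le2$. For every feasible solution $x$ of $\mathrm{MIP}(J)$ there is a feasible solution $z\in\frac12\mathbb Z^n$ with $c^\top z\ge c^\top x$.

*Proof.* The polytope $\{u\in P:\lfloor x\rfloor\le u\le\lceil x\rceil\}$ contains $x$, and all its points agree with $x$ on $J$. Let $z$ be a vertex of it that maximizes $c$. By Cramer's rule, $z\in\frac12\mathbb Z^n$. ∎

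A vector $p$ *conforms to* a vector $p'$ if $p_ip'_i>0$ whenever $p_i\ne0$. Let $U$ be a TU matrix with $r$ columns that has the rows of $I_r$ among its rows. Call a nonzero $g\in\mathbb Z^r$ *elementary* if $\|Ug\|_\infty=1$ and some $r-1$ linearly independent rows of $U$ vanish on $g$.

**Lemma 5.** Every $h\in\mathbb Z^r$ is a sum of elementary vectors $g$, with repetitions allowed, such that each $Ug$ conforms to $Uh$. Any one such elementary vector can be prescribed as a summand.

*Proof.* Suppose $h\ne0$. The cone $\{x:Ux\text{ conforms to }Uh\}$ is pointed, polyhedral and nonzero, so it has an extreme ray. This ray lies in the kernel of a submatrix $C$ formed by $r-1$ independent rows of $U$. For the right choice of sign, the ray is generated by the vector $g$ satisfying $ag=\pm\det\binom Ca$ for all row vectors $a$. Since $U$ is TU, $g$ is elementary.

For any elementary $g$ in the cone, $U(h-g)$ conforms to $Uh$ and has smaller $\ell_1$-norm. Both claims follow by induction. ∎

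## 3. The counterexample

The variables are $x_1,\dots,x_d,y,w$, and we put $x_0=0$. Consider the constraints

$$x_i-x_{i-1}\le\begin{cases}w&\text{if }i\text{ is odd},\\ 1-w&\text{if }i\text{ is even},\end{cases}\qquad i=1,\dots,d,\tag{1}$$

$$2w\le1,\qquad y\le kx_d,\qquad x_1,\dots,x_d,y,w\ge0.\tag{2}$$

The objective is to maximize $y+k(d+1)w$. The integer variables are $x_1,\dots,x_d$.

At $w=1/2$, system (1) is the classical chain with fractional right-hand side from [12, §17.2]. The alternation between $w$ and $1-w$ keeps its subdeterminants small.

**Lemma 6.** The coefficient matrix of (1) is TU.

*Proof.* We use Ghouila-Houri's criterion [12, Theorem 19.3]: a matrix is TU if every set of rows can be signed so that its sum has entries in $\{0,\pm1\}$.

Row $i$ is the linear form $x_i-x_{i-1}+(-1)^iw$. Split a given set of rows into maximal intervals of consecutive indices. The rows in an interval $[s,t]$ sum to

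$$x_t-x_{s-1}+\varepsilon w,\qquad\varepsilon\in\{0,\pm1\}.$$

Distinct maximal intervals involve disjoint sets of $x$-variables. Give all rows of an interval the same sign, and choose these signs so that the nonzero coefficients of $w$ alternate. The total then has all coefficients in $\{0,\pm1\}$. ∎

### Proof of Theorem 1

The polyhedron defined by (1) and (2) is bounded and contains the origin. The point with all $x_i=1/8$, $y=1/16$ and $w=1/4$ satisfies every inequality strictly, so the polyhedron is full-dimensional.

*Subdeterminants.* Take a nonsingular square submatrix. Expand its determinant along any nonnegativity rows. If the column of $y$ remains, it now has a single nonzero entry, equal to $1$, and we expand along it too. These steps preserve the absolute determinant.

In what remains, the rows coming from $2w\le1$ and $y\le kx_d$, if present, are $2$ and $-k$ times unit vectors. After expanding along them, we are left with a submatrix of (1). By Lemma 6, the absolute determinant belongs to $\{1,2,k,2k\}$. These two rows and the columns of $w$ and $x_d$ give the value $2k$. Hence $\Delta(A)=2k$.

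*The LP optimum.* Summing (1) gives

$$x_d\le\lfloor d/2\rfloor+(d\bmod2)\,w\le d/2.\tag{3}$$

So the objective is at most $kd/2+k(d+1)/2$. Equality holds exactly when $w=1/2$, all inequalities (1) are tight, and $y=kx_d$. The unique LP optimum, which is necessarily a vertex, is therefore

$$x_i=i/2,\qquad y=kd/2,\qquad w=1/2.$$

*The mixed-integer optimum.* Let $(x,y,w)$ be feasible with $x\in\mathbb Z^d$.

- If $w=0$, then (3) bounds the objective by $k\lfloor d/2\rfloor$.
- If $0<w\le1/2$, then every right-hand side in (1) is less than $1$, so $x_i\le x_{i-1}$ for all $i$. Nonnegativity forces $x=0$ and $y=0$. The objective equals $k(d+1)w$.

Since $k(d+1)/2>k\lfloor d/2\rfloor$, the unique optimum is

$$x=0,\qquad y=0,\qquad w=1/2.$$

Its distance from the LP optimum is $kd/2$. It remains the unique optimum if $y$ is also required to be an integer. Taking $k=\lfloor\Delta/2\rfloor$ gives the lower bound on $\rho(d,\Delta)$. ∎

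**Remark.** For $k=1$ the matrix can be taken to have entries in $\{0,\pm1\}$. Replace $2w\le1$ by $w+w'\le1$ and $w-w'\le0$, where $w'$ is a new continuous variable. If a square submatrix contains both new rows and the new column, add one row to the other and expand along that column. This recovers the row $2w$. In all other cases the new rows reduce to unit rows or disappear on expansion. So $\Delta$ is still $2$, and both optima extend uniquely by $w'=1/2$.

## 4. The exact bound for $\Delta=2$

Theorem 1 gives $\rho(d,2)\ge d/2$. For $d=1$, consider

$$\max\{y:\ y\le2x,\ 2x\le1,\ x\in\mathbb Z\}.$$

Here $\Delta=2$, the LP optimum is $(1/2,1)$, and the mixed-integer optimum is $(0,0)$. Thus $\rho(1,2)\ge1$. The following proposition completes the proof of Theorem 2.

**Proposition 7.** Suppose $\Delta(A)\le2$, $v$ is an optimal LP vertex, and $\mathrm{MIP}(J)$ has an optimal solution. Then it has an optimal solution $z$ with

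$$\|\hat A(z-v)\|_\infty\le\max\{1,|J|/2\}.$$

*Proof.* If $v$ is integral, take $z=v$. Otherwise let $B$ consist of $n$ linearly independent rows of $A$ that are tight at $v$. Since $v\notin\mathbb Z^n$, we have $|\det B|=2$. So $B$ is a basis of maximum determinant in $\hat A$.

**Step 1: residue classes.** The lattice $\Lambda=B^{-1}\mathbb Z^n$ contains $v$, and contains $\mathbb Z^n$ with index two. Hence

$$\Lambda=\mathbb Z^n\cup(v+\mathbb Z^n),\qquad 2v\in\mathbb Z^n.$$

A row $a$ of $\hat A$ lies in the lattice generated by the rows of $B$ exactly when $av\in\mathbb Z$. Let $A_0$ consist of these rows, which form the zero residue class. As $b$ is integral, $A_0$ contains every row that is tight at $v$.

The matrix $\hat AB^{-1}$ contains the identity, and its maximal minors have absolute value at most $1$. Therefore its minors of every size have absolute value at most $1$. Its submatrix $A_0B^{-1}$ is integral, and hence TU.

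It follows that every nonsingular $n\times n$ submatrix $B'$ of $A_0$ satisfies

$$|\det B'|=2,\qquad (B')^{-1}\mathbb Z^n=\Lambda,\qquad\text{all minors of }\hat A(B')^{-1}\text{ lie in }[-1,1].\tag{4}$$

Call $g\in\Lambda$ a *step* if $Bg$ is elementary for $A_0B^{-1}$. We claim that every step satisfies

$$\|\hat Ag\|_\infty\le1.\tag{5}$$

To see this, choose $n-1$ independent rows of $A_0$ that vanish on $g$, and one row that takes the value $\pm1$. They form a nonsingular matrix $B'$, and $\pm g$ is a column of $(B')^{-1}$. Now (4) gives (5).

**Step 2: choice of an optimum.** By Lemma 4, $\mathrm{MIP}(J)$ has an optimal solution in $\frac12\mathbb Z^n$. Among these, choose $z$ to minimize $\|\hat A(z-v)\|_1$. The minimum exists because these norms lie in $\frac12\mathbb Z_{\ge0}$. Put

$$h=2(z-v)\in\mathbb Z^n,\qquad K=\{g\in\mathbb R^n:A_0g\text{ conforms to }A_0h\}.$$

We may assume $h\ne0$.

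If a row $a$ is tight at $v$, then $ah\le0$, and so $ag\le0$ for every $g\in K$. Thus every $g\in K$ is a feasible direction at $v$. Optimality of $v$ gives

$$c^\top g\le0\qquad\text{for all }g\in K.\tag{6}$$

**Step 3: the case in which $K$ contains a nonintegral step.** By Lemma 5, write $h=g_1+\dots+g_t$ as a sum of steps in $K$, at least one of which is nonintegral. Since $h$ is integral, at least two summands are nonintegral. Number them $g_1,g_2$ so that $c^\top g_1\ge c^\top g_2$.

The point $z'=v+g_1$ is integral, because $g_1\in v+\mathbb Z^n$. It satisfies every constraint that is tight at $v$. For any other constraint $ax\le\beta$, inequality (5) gives

$$az'\le av+1<\beta+1.$$

Both $az'$ and $\beta$ are integers, so $az'\le\beta$. Thus $z'$ is feasible for $\mathrm{MIP}(J)$.

By (6),

$$c^\top(z'-v)=c^\top g_1\ \ge\ \tfrac12c^\top(g_1+g_2)\ \ge\ \tfrac12c^\top h=c^\top(z-v).$$

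Hence $z'$ is optimal, and $\|\hat A(z'-v)\|_\infty\le1$ by (5).

**Step 4: the case in which all steps in $K$ are integral.** Lemma 5 now gives $K\cap\Lambda\subseteq\mathbb Z^n$. Let $V$ be the common kernel of those rows of $A_0$ that vanish on $h$, and let $r=\dim V$. For $u\in V\cap\Lambda$, we have $u+Nh\in K\cap\Lambda$ for all large integers $N$. Since $h$ is integral, this shows that

$$V\cap\Lambda\subseteq\mathbb Z^n.$$

Choose $n-r$ independent rows of $A_0$ that define $V$. Extend them by $r$ further rows of $A_0$ to a nonsingular matrix $B'$. Let $G$ consist of the last $r$ columns of $(B')^{-1}$. By (4), these columns form a basis of the lattice $V\cap\Lambda$, so $G$ is integral.

The matrix $\hat AG$ is therefore integral. It contains $I_r$, and by (4) it is TU. Applying Lemma 5 to $\hat AG$, we can write

$$h=h_1+\dots+h_t,$$

where each $h_j\in\mathbb Z^n$ satisfies $\|\hat Ah_j\|_\infty=1$ and $\hat Ah_j$ conforms to $\hat Ah$.

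Suppose $t>|J|$. Then the restrictions of $h_1,\dots,h_t$ to $J$ are linearly dependent modulo $2$. So some nonempty subsum $u=\sum_{j\in X}h_j$ has even coordinates on $J$.

By conformity, the value of each row of $A$ at $v+u/2$ and at $z-u/2$ lies between its values at $v$ and at $z$. Both points therefore belong to $P$. Optimality of $v$ gives $c^\top u\le0$, so $z-u/2$ is a half-integral optimal solution of $\mathrm{MIP}(J)$. Conformity also gives

$$\|\hat A(z-u/2-v)\|_1=\|\hat A(z-v)\|_1-\tfrac12\sum_{j\in X}\|\hat Ah_j\|_1<\|\hat A(z-v)\|_1,$$

contrary to the choice of $z$.

Hence $t\le|J|$, and $\|\hat A(z-v)\|_\infty\le t/2\le|J|/2$. ∎

The passage from $v$ to the integral point $v+g_1$ in Step 3 is an idea of Veselov and Chirkov [13]. The parity argument in Step 4 is the simplest case of the zero-sum argument in [11].

## 5. Complexity

### Proof of Theorem 3(1)

Mixed-integer feasibility is in NP. For hardness we reduce from 3-SAT, using variable gadgets of the kind introduced by Even, Itai and Shamir [6] for two-commodity flows. Our network has a single commodity.

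Let the formula have $N$ variables and $M$ clauses. We construct a directed graph as follows.

*Variables.* Create nodes $p_0,\dots,p_N$. For each variable $i$ and each of its two truth values, create a directed path from $p_{i-1}$ to $p_i$, called a *track*. All internal nodes of tracks are new.

A track has one *literal arc* for each occurrence of the literal that its truth value makes false. Its other arcs are called *ordinary*. Ordinary arcs and literal arcs alternate, and each track begins and ends with an ordinary arc. In particular, the literal arcs are pairwise node-disjoint.

*Clauses.* For each clause $j$, create nodes $s_j,t_j$. For each literal arc $(\alpha,\beta)$ belonging to clause $j$, add the *access arcs* $(s_j,\alpha)$ and $(\beta,t_j)$. Finally add the *link arcs* $(t_j,s_{j+1})$, with indices modulo $M$.

*Constraints.* Every arc carries a flow in $[0,1]$. Node $p_0$ has supply $1$, node $p_N$ has demand $1$, and flow is conserved elsewhere. The flows on ordinary arcs must be integers, and all other flows are continuous. Writing $w$ for the flow on the link arc $(t_M,s_1)$, we add the equation

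$$2w=1.$$

A node-arc incidence matrix is TU, and remains so after appending unit rows and negated rows. A nonsingular square submatrix of our system contains at most one of the two rows $\pm2w$. Halving that row gives a submatrix of a TU matrix. Hence $\Delta(A)=2$, and the right-hand side is integral.

*A satisfying assignment gives a feasible flow.* Send one unit along the tracks selected by the assignment. In each clause choose a true literal. Its literal arc lies on an unselected track and carries no flow so far. Send $1/2$ around the cycle formed by the link arcs, the chosen literal arcs and their access arcs. All constraints hold.

*A feasible flow gives a satisfying assignment.* Let $S_j$ consist of $s_j$, $t_j$ and the endpoints of the literal arcs of clause $j$. Apart from the link entering $s_j$ and the link leaving $t_j$, every arc with exactly one end in $S_j$ is ordinary. By conservation, the flows on these two links differ by an integer. Since all flows lie in $[0,1]$, every link carries exactly $1/2$. Every access arc therefore carries at most $1/2$.

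Consider a literal arc. Let $o,o'$ be the flows on the ordinary arcs just before and after it. Let $a,a'$ be the flows on its entering and leaving access arcs. Conservation and the capacity bound give

$$o+a=o'+a'\le1.\tag{7}$$

The number $o-o'$ is an integer and $|a-a'|\le1/2$, so $o=o'$.

Thus all ordinary arcs on a track carry the same value, either $0$ or $1$. By conservation at $p_0,\dots,p_N$, exactly one track of each variable has value $1$. This defines a truth assignment.

For each clause $j$, some access arc leaving $s_j$ has flow $a>0$. By (7), the corresponding track has value $0$. This is the track that would make the literal false, so the literal is true. Hence every clause is satisfied. ∎

### Proof of Theorem 3(2)

By Lemma 4, it suffices to optimize over half-integral points. These fall into residue classes $t+\mathbb Z^n$, where $t\in\{0,\frac12\}^n$ and $t_j=0$ for all $j\in J$. There are $2^q$ such classes. Within one class, the problem is

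$$c^\top t+\max\{c^\top u:\ Au\le\lfloor b-At\rfloor,\ u\in\mathbb Z^n\}.$$

The algorithm of [1] solves, in polynomial time, integer programs whose matrix has full column rank and all maximal minors in $[-2,2]$. Substituting $u=u^+-u^-$ with $u^\pm\ge0$ gives full column rank and keeps all minors in $[-2,2]$. We solve these $2^q$ programs and take the best outcome. By Lemma 4, this also detects infeasibility and unboundedness.

The reduction in part (1) has at most $10M$ continuous variables. A running time of $2^{o(q)}$ times a polynomial would thus solve 3-SAT in time $2^{o(M)}$ times a polynomial. By the sparsification lemma [8], this contradicts ETH. ∎

## 6. Further consequences

System (1) also shows that two structural theorems on pure integer programs fail with one continuous variable. In both examples below, the argument of Section 3 gives $\Delta=2$.

**Faces.** Kuhlmann and Weismantel [9] proved that every vertex of the integer hull lies on a face of $P$ of dimension at most $\Delta-1$. Take (1) together with $w\ge0$, $2w\le1$ and $x_i\ge-1$, and maximize $x_d+(d+1)w$ subject to $x\in\mathbb Z^d$. As in Section 3, the unique optimum is $x=0$, $w=1/2$. Only $2w\le1$ is tight there. So this vertex of the mixed-integer hull lies in the relative interior of a facet, which has dimension $d$.

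**Flatness.** Veselov and Chirkov [13] proved that a full-dimensional polyhedron with $\Delta(A)\le2$ and integral $b$ contains an integer point. For $d\ge3$, take (1) together with $2w=1$ and $x_d\ge1$. No solution has $x\in\mathbb Z^d$. In the unimodular coordinates $u_i=x_i-x_{i-1}$, the projection onto the integer variables is

$$\Big\{u\in\mathbb R^d:\ u_i\le\tfrac12\text{ for all }i,\ \ \sum_iu_i\ge1\Big\}.$$

This is a translate of $-(d/2-1)$ times the standard simplex. It is full-dimensional, has no integer point, and has lattice width $d/2-1$.
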